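\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{Frame}[1]
 {\begin{mdframed}[frametitle={#1},frametitlerule=true,nobreak=true,
   skipabove=\baselineskip,skipbelow=\baselineskip]}
 {\end{mdframed}}

\title{A Short Proof for Robust Distributed Clustering\\ under Approximation Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
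Awasthi, Bakshi, Balcan, White and Woodruff consider $k$-median instances with $z$ outliers whose points are spread over $s$ machines. Their main theorem says that if the instance is $(1+\alpha,\epsilon)$-approximation stable and its optimal clusters are large, then $\tilde O(sk+z)$ communication suffices to recover those clusters up to error $O(\epsilon)$.

We give a short, self-contained proof. It uses the triangle inequality, averaging and one sampling step, and it calls no approximation algorithm. When outliers are few, a farthest-first rule finds the centers. When they are many, each machine sends a weighted net of its points, and an exchange of centers shows that almost all of the rounding error cancels. The proof also improves the error from $O(\epsilon)$ to $\epsilon$ and removes one of the two assumptions on cluster size.
\end{abstract}

\section{Introduction}

The $k$-median problem with $z$ outliers asks us to discard $z$ of $n$ given points and to serve the rest from $k$ centers at minimum total distance \cite{CKMN}. When the points are stored on $s$ machines, communication becomes a central cost. Guha, Li and Zhang \cite{GLZ} gave constant-factor guarantees in this setting with $\tilde O(sk+z)$ communication.

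A solution of low cost need not resemble the optimal clusters, which are often what one wants. Balcan, Blum and Gupta \cite{BBG} therefore introduced $(1+\alpha,\epsilon)$-approximation stability: every $(1+\alpha)$-approximation agrees with the optimum on all but an $\epsilon$ fraction of the points. Awasthi, Bakshi, Balcan, White and Woodruff extended this notion to outliers. Their main theorem \cite[Theorem 5.1]{ABBWW} concerns stable instances in which every optimal cluster has size at least
\[
\max\Big\{\,2\Big(1+\frac{22}{\alpha}\Big)\epsilon(n-z),\ \ \Omega\Big(\frac{n-z}{sk}\Big)\Big\}.
\]
It states that an $O(\epsilon)$-close clustering can be found with high probability, in $\mathrm{poly}(n^{1/\alpha})$ time and with $\tilde O(sk+z)$ communication.

Their proof builds neighborhood graphs on the machines and again at the coordinator. It estimates the cost of each component by distributed sampling and binary search, enumerates sets of components, and repairs the result using median distances. It also needs a search for the smallest cluster size, and a constant-factor approximation for $k$-median with outliers \cite{KLS} to estimate the optimal cost. We know of no other proof. The one below keeps their idea of enumerating $O(1/\alpha)$ exceptions and dispenses with the other steps.

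\subsection{Our contributions}

We prove the theorem above as Theorem~\ref{thm:main}, with error $\epsilon$ and without the $\Omega((n-z)/sk)$ condition. Stability is used through one basic fact, Lemma~\ref{lem:moves}, which says that rough locations for the centers already determine a good clustering.

\begin{enumerate}
\item In Section~\ref{sec:central}, we give a deterministic centralized algorithm that tolerates small additive errors in the distances. It needs clusters of size only $2\epsilon(n-z)$.
\item In Section~\ref{sec:few}, we locate the centers with $\tilde O(sk)$ communication when there are too few outliers to imitate a cluster.
\item In Section~\ref{sec:many}, we handle the remaining case and finish the proof. The machines send weighted nets, and the coordinator runs the centralized algorithm on them.
\item Our communication bound is $\tilde O(sk+z)$ for every fixed $\alpha$, and we give its dependence on $\alpha$ explicitly. Section~\ref{sec:lower} shows that the bound of \cite{ABBWW} must be read in the same way, since it cannot hold uniformly in $\alpha$. That section is not part of the proof.
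\end{enumerate}
We do not revisit the $\Omega(sk+z)$ lower bounds of \cite{ABBWW}, or the finer running time stated in their centralized Theorem~3.1.

\subsection{Related Work}

The point-moving argument in Lemma~\ref{lem:moves} comes from \cite{BBG}, and its extension to outliers from \cite[Lemma 3.2]{ABBWW}. Our Lemma~\ref{lem:count} is a version of \cite[Lemma 3.3]{ABBWW}. From there we take two ideas: scoring a location by the cost of a minimum-size cluster around it, and replacing the smallest optimal cluster by one group of outliers topped up from a second group. We replace their cyclic optimization by an average over disjoint balls. Treating the $O(1/\alpha)$ expensive clusters by brute force goes back to Awasthi, Blum and Sheffet \cite{ABS}. Scanning points by density and keeping a separated subset is in the style of Mettu and Plaxton \cite{MP}.

Section~\ref{sec:few} uses the rule of Ding, Yu and Wang \cite{DYW}, who adapted Gonzalez's traversal \cite{Gon} to outliers by sampling among the farthest points. We choose among the samples by the nearest-neighbor score of Ramaswamy, Rastogi and Shim \cite{RRS}, which Jiang and Zhou \cite{JZ} recently analyzed for instances with large clusters.

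Weighted local summaries are standard in distributed clustering with outliers \cite{GLZ,CPP,GL}. Robust coresets \cite{HJLW} go further and nearly preserve the cost of every set of centers. Our nets do not. We show only that they suffice for comparing two solutions with well-separated centers, by an exchange argument that we have not seen used for this purpose.

\section{Preliminaries}

Let $V$ be a multiset of $n$ points in a metric space with distance $d$, and put $m=n-z$. A \emph{clustering} $\cA$ consists of $k$ disjoint, possibly empty, sets $A_1,\dots,A_k\subseteq V$ with $m$ points in total. Its cost with centers $a_1,\dots,a_k\in V$ is
\[
\cost(\cA,a)=\sum_i\sum_{v\in A_i}d(v,a_i).
\]
Fix an optimal clustering $C_1,\dots,C_k$ with centers $c_1,\dots,c_k$ and cost $\OPT$. Its points are the \emph{inliers}, and the other $z$ points are the \emph{outliers}. An inlier $v\in C_i$ \emph{pays} $d(v,c_i)$. A clustering $\cA$ is \emph{$\epsilon$-close} if $\sum_i|C_i\setminus A_{\pi(i)}|<\epsilon m$ for some permutation $\pi$.

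\begin{definition}[approximation stability \cite{BBG,ABBWW}]
The instance is \emph{$(1+\alpha,\epsilon)$-approximation stable} if every clustering that costs at most $(1+\alpha)\OPT$, for some choice of centers, is $\epsilon$-close.
\end{definition}

Let $t=\min_i|C_i|$. Through Section~\ref{sec:many} we assume that the instance is $(1+\alpha,\epsilon)$-approximation stable and that $t\ge2\epsilon m$. We write
\[
h=\lceil\epsilon m\rceil,\qquad g=h/\alpha,\qquad D=\OPT/g .
\]
Thus $t\ge h$ and $hD=\alpha\,\OPT$. As in \cite{ABBWW}, the algorithms know $\alpha$ and $\epsilon$. They do not know $t$ or $\OPT$.

In the \emph{coordinator model}, $V$ is split arbitrarily among $s$ machines, each of which talks to a coordinator. At the end, each machine must know how its own points are clustered. To count bits we make the usual assumptions: a point takes $\mathrm{polylog}(n)$ bits, distances are integers of $\mathrm{polylog}(n)$ bits, and a party that holds two points can compute their distance.

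Suppose each point $v$ has scores $\phi_1(v),\dots,\phi_k(v)$. The clustering \emph{induced} by these scores sends each point to the first index of least score, and keeps the $m$ points whose least scores are smallest, breaking ties arbitrarily.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] $d(c_i,c_j)>D$ for all $i\ne j$.
\item[(b)] If $|\phi_i(v)-d(v,c_i)|\le\eta\le D/2$ for all $i$ and $v$, then the induced clustering $\cB$ satisfies $\cost(\cB,c)\le\OPT+2\eta h\le(1+\alpha)\OPT$. In particular it is $\epsilon$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the optimal centers fixed. A \emph{move} takes an inlier $v$ out of its cluster, and then either puts $v$ into another cluster or puts an outlier into some cluster. After $h$ moves on distinct points the clustering is not $\epsilon$-close: the identity permutation loses $h$ points, and any other loses at least $2t-h\ge h$. By stability, there are no $h$ such moves that each add at most $D$ to the cost.

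For (a), if $d(c_i,c_j)\le D$, then moving $h$ points from $C_i$ to $C_j$ contradicts this.

For (b), pair the inliers that $\cB$ discards with the outliers that it keeps. Then $\cB$ arises from the optimum by moves on distinct points. Each move replaces some $v\in C_i$ by some $v'\in B_j$, possibly $v$ itself, with $\phi_j(v')\le\phi_i(v)$. It therefore adds at most $2\eta\le D$ to the cost, and so there are fewer than $h$ moves.
\end{proof}

\section{Centralized Approximation Stability with Outliers}\label{sec:central}

In this section all the data is in one place, but the distances are known only approximately. Set
\[
\gamma=\frac{\min\{\alpha,1\}}{1000},\qquad \ell=\lfloor1/\gamma\rfloor+1,\qquad u=z+\lceil g\rceil .
\]

\begin{theorem}[Centralized clustering]\label{thm:central}
Let $1/(20u)\le L\le\OPT/(10u)$, and let $d'$ be a symmetric function on $V\times V$ with $|d'-d|\le\delta:=\gamma^2L$. Given $d'$ and $L$, Algorithm~1 outputs an $\epsilon$-close clustering in time $n^{O(1+1/\alpha)}$.
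\end{theorem}

If the distances are exact and $\OPT>0$, one may take $d'=d$ and $L=1/(20u)$. The algorithm ranks points by how cheaply they could serve a small cluster, and thins the ranking to a separated list. We will see that the first $k+\ell$ entries locate all but $\ell$ of the optimal centers, so the rest can be guessed. Below, $\cost'$ denotes cost measured with $d'$.

\begin{Frame}{Algorithm 1: $k$-median with outliers from approximate distances}
\texttt{Input}: $d'$ and $L$. For every $\tau\in\{1,\dots,n\}$ and $\sigma\in\{L,2L,4L,\dots\}$:
\begin{enumerate}
\item Let $f'(a)$ be the sum of the $\tau$ smallest values $d'(v,a)$, $v\in V$. Scan $V$ in order of increasing $f'$. Call a point a \emph{site} if its $d'$-distance to every earlier site exceeds $\sigma$.
\item Consider every choice of sites $p_1,\dots,p_k$ whose pairwise $d'$-distances exceed $6\sigma$, and of which at most $\ell$ lie outside the first $k+\ell$ sites. For each, form a \emph{candidate} $(\cA,a)$:
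\begin{enumerate}
\item $\cA$ is induced by the scores $d'(v,p_i)$;
\item $a_i$ minimizes $\sum_{v\in A_i}d'(v,a_i)$ subject to $d'(a_i,p_i)\le2\sigma$.
\end{enumerate}
\end{enumerate}
\texttt{Output}: the candidate of least $\cost'$.
\end{Frame}

All values $\sigma\ge\max d'$ give the same candidates, so the loop stops at the first of them. A choice in step 2 is determined by the at most $\ell$ late sites that it uses and the at most $2\ell$ early sites that it omits. This gives the running time.

For the analysis, fix
\[
\tau=\min\{t,2u\},\qquad \theta=2\gamma\,\OPT,\qquad r=D/100 .
\]
Let $T_a$ consist of the $\tau$ points nearest to $a$ under $d$, and let $f(a)=\sum_{v\in T_a}d(v,a)$. Since $\tau\ge\min\{h,g\}=1000\gamma g$, we have $\tau r\ge5\theta$.

The first lemma says that there are few cheap locations besides the optimal centers. The difficulty comes from tight groups of outliers. If there were many of these, one of them could replace the smallest optimal cluster, with any shortfall in size made up from another.

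\begin{lemma}\label{lem:count}
If the points of $P\subseteq V$ are more than $4r$ apart and all have $f\le\theta$, then $|P|\le k+\ell$.
\end{lemma}

\begin{proof}
For $a\in P$, let $N_a$ be the set of points of $T_a$ within distance $r$ of $a$. These sets are disjoint, and $|N_a|\ge\tau-\theta/r\ge4\tau/5$.

At most $k$ points of $P$ lie within $2r$ of an optimal center. Call any other $a\in P$ a \emph{decoy} if $N_a$ contains more than $\tau/2$ outliers. If such an $a$ is not a decoy, then $N_a$ contains at least $\tau/5$ inliers, each paying more than $r$, and so at least $\theta$ in total. This happens for at most $\OPT/\theta=1/(2\gamma)$ points $a$. It remains to show that there are at most $\OPT/\theta+1$ decoys.

Suppose there are more. Then $z>\tau/2$, which forces $\tau=t$. Say $|C_k|=t$, and put $Q=C_1\cup\dots\cup C_{k-1}$ and $S=\{c_1,\dots,c_{k-1}\}$. Let $a_0$ be a decoy nearest to $S$ (any decoy if $k=1$). For each decoy $a\ne a_0$, define
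\[
\lambda_a=\min\big\{d(b,S\cup\{a\}) : b\ne a\text{ a decoy}\big\}>2r .
\]
Then $d(a,S)\ge d(a_0,S)\ge\lambda_a$, and every other decoy is at distance at least $\lambda_a$ from $a$. So the open balls of radius $\lambda_a/2$ around these decoys are disjoint. There are more than $\OPT/\theta$ balls, so in one of them the inliers pay at most $\theta$. Fix its center $a$, and a decoy $b$ attaining $\lambda_a$.

A point of $T_a\cap Q$ inside this ball pays at least $\lambda_a/2$. One outside the ball contributes at least $\lambda_a/2$ to $f(a)$. Hence
\[
e:=|T_a\cap Q|\le4\theta/\lambda_a .
\]
Now replace the cluster $C_k$ by $T_a\setminus Q$, with center $a$. This leaves us $e$ points short. The set $N_a\cup N_b$ contains more than $t$ outliers, while $T_a\supseteq N_a$ contains at most $t-e$. So $N_b$ has $e$ unused outliers, and we serve each of them from $S\cup\{a\}$ at cost at most $\lambda_a+r\le2\lambda_a$.

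The new clustering costs at most $\OPT+\theta+8\theta\le(1+\alpha)\OPT$. It keeps more than $t/2\ge\epsilon m$ outliers from $N_a$, so it discards more than $\epsilon m$ inliers. This contradicts stability.
\end{proof}

Since $L\le\OPT/(10u)\le D/10$, the loop reaches a value $\sigma$ with $D/20<\sigma\le D/10$. Fix it.

\begin{lemma}\label{lem:list}
For these $\tau$ and $\sigma$, step 2 considers sites $p_1,\dots,p_k$ with $d'(p_i,c_i)\le\sigma$ for all $i$.
\end{lemma}

\begin{proof}
Let $p_i$ be the first site with $d'(p_i,c_i)\le\sigma$. It exists and is scanned no later than $c_i$. By Lemma~\ref{lem:moves}(a), $d'(p_i,p_j)>D-2\sigma-3\delta>6\sigma$ for $i\ne j$.

Suppose $C_i$ costs at most $\gamma\,\OPT$. Then $f(c_i)\le\gamma\,\OPT$, because $\tau\le|C_i|$. Also $|f'-f|\le\tau\delta\le2u\gamma^2L\le\gamma\,\OPT/2$. So every site up to and including $p_i$ has $f\le f(c_i)+2\tau\delta\le\theta$. Sites are more than $\sigma-\delta>4r$ apart under $d$, so Lemma~\ref{lem:count} puts $p_i$ among the first $k+\ell$. Finally, fewer than $1/\gamma$ optimal clusters cost more than $\gamma\,\OPT$.
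\end{proof}

So one candidate is good, and we must show that the errors in $d'$ do not mislead the final choice. Their sum, up to $n\delta$, may far exceed $\OPT$. To get around this, we exchange centers between the output and the good candidate wherever two centers nearly coincide. The errors then cancel exactly on the points where the two solutions agree.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $\cB$ be the clustering induced by the sites of Lemma~\ref{lem:list}. Its scores are within $\sigma+2\delta\le D/8$ of $d(v,c_i)$, so Lemma~\ref{lem:moves}(b) gives
\[
\OPT\le Y:=\cost(\cB,c)\le(1+\alpha/4)\OPT .
\]
Let $(\cA,a)$ be the output, formed in an iteration with parameter $\sigma_0\ge L$. Its centers are more than $6\sigma_0-4\sigma_0-3\delta>L$ apart under $d$. The optimal centers are also more than $L$ apart.

Call $a_j$ and $c_i$ \emph{partners} if $d(a_j,c_i)\le\gamma L$. Each center has at most one partner. Let $\hat a_j$ be the partner of $a_j$ if it has one, and $a_j$ otherwise. Define $\hat c_i$ in the same way. Since $d'(\hat c_i,p_i)\le\gamma L+\sigma+2\delta\le2\sigma$, the centers $\hat c_i$ were allowed for $\cB$ in step 2(b). Hence $\cost'(\cA,a)\le\cost'(\cB,\hat c)$. Writing $X=\cost(\cA,\hat a)$, we obtain
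\begin{equation}\label{eq:exchange}
X-Y\ \le\ \sum_j\sum_{v\in A_j}\big[d(v,\hat a_j)-d'(v,a_j)\big]
\ +\ \sum_i\sum_{v\in B_i}\big[d'(v,\hat c_i)-d(v,c_i)\big].
\end{equation}
Each bracket is at most $\gamma L+\delta\le2\gamma L$, and is at most $\delta=\gamma^2L$ if its center has no partner. For $v\in A_j\cap B_i$, let $E(v)$ be the sum of its two brackets. There are three cases.
\begin{itemize}
\item If $a_j$ and $c_i$ are partners, then $\hat a_j=c_i$ and $\hat c_i=a_j$, so $E(v)=0$.
\item If neither has a partner, then $E(v)\le2\gamma^2L$ and $d(\hat a_j,c_i)>\gamma L$.
\item Otherwise $E(v)\le4\gamma L$ and $d(\hat a_j,c_i)>L/2$. Indeed, either $\hat a_j$ is an optimal center other than $c_i$, or $\hat a_j=a_j$ and $c_i$ is within $\gamma L$ of another output center.
\end{itemize}
In all cases $E(v)\le8\gamma\,d(\hat a_j,c_i)\le8\gamma\big(d(v,\hat a_j)+d(v,c_i)\big)$. So these points contribute at most $8\gamma(X+Y)$ to \eqref{eq:exchange}. At most $2z$ points are kept by just one of $\cA$ and $\cB$, and they contribute at most $4z\gamma L\le\gamma Y$. Therefore
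\[
X\le\frac{1+9\gamma}{1-8\gamma}\,Y\le(1+18\gamma)(1+\alpha/4)\OPT\le(1+\alpha)\OPT,
\]
and $\cA$ is $\epsilon$-close by stability.
\end{proof}

\section{Distributed Approximation Stability with Few Outliers}\label{sec:few}

When every optimal cluster is much larger than the set of outliers, any dense region lies near an optimal center. We can then find the centers one at a time.

\begin{theorem}\label{thm:few}
If $z\le g$ and $t\ge22g$, then Algorithm~2 outputs an $\epsilon$-close clustering with probability at least $1-n^{-2}$, in polynomial time and with $\tilde O(sk)$ communication.
\end{theorem}

\begin{Frame}{Algorithm 2: Distributed $k$-median with few outliers}
Let $q=\lceil12g\rceil$. For $j=1,\dots,k$:
\begin{enumerate}
\item Let $F$ consist of the $q$ points farthest from $\{a_1,\dots,a_{j-1}\}$ (any $q$ points if $j=1$).
\item Draw $\lceil36\ln n\rceil$ independent uniform samples from $F$, and send them to all machines.
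\item Let $a_j$ be a sample minimizing $\rho(a)$, the $q$-th smallest of the values $d(v,a)$, $v\in V$.
\end{enumerate}
\texttt{Output}: the clustering induced by the scores $d(v,a_i)$.
\end{Frame}

\begin{proof}
Put $R=D/10$, and call an inlier \emph{good} if it pays at most $R$. At most $10g$ inliers are not good. So each optimal cluster has at least $q$ good points, and at most $11g<q$ points of $V$ are not good. A sample from $F$ is thus good with probability at least $1/12$. With probability at least $1-kn^{-3}\ge1-n^{-2}$, every round draws a good point. Assume this happens.

We show by induction that the $a_j$ lie within $3R$ of distinct optimal centers. In round $j$, some optimal center has not been used yet. By Lemma~\ref{lem:moves}(a), the good points of its cluster are more than $D-R-3R=6R$ from every earlier $a_i$. There are at least $q$ of them, so the same holds for all of $F$.

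A good sample has $\rho\le2R$, so $\rho(a_j)\le2R$. The $q$ points nearest to $a_j$ include a good one, so $a_j$ is within $3R$ of an optimal center. That center is unused, since otherwise $a_j\in F$ would be within $6R$ of an earlier $a_i$. This completes the induction. After relabeling, Lemma~\ref{lem:moves}(b) applies with $\eta=3R$.

It remains to count bits. To select a given number of the smallest or largest values held by the machines, the coordinator binary-searches for the threshold while the machines report counts, and then shares out any ties. This takes $\tilde O(s)$ bits, and the counts also let it sample uniformly from the selected points. The algorithm makes $O(k\log n)$ selections and broadcasts $O(k\log n)$ points.
\end{proof}

\section{Distributed Approximation Stability with Any Number of Outliers}\label{sec:many}

We can now prove the main theorem.

\begin{theorem}[Distributed clustering]\label{thm:main}
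Suppose an instance of $k$-median with $z$ outliers is $(1+\alpha,\epsilon)$-approximation stable, and every optimal cluster has at least $2(1+22/\alpha)\epsilon(n-z)$ points. Then an $\epsilon$-close clustering can be computed with probability at least $1-n^{-2}$, in time $n^{O(1+1/\alpha)}$, with communication
\[
\tilde O\big(sk+z/\beta^2+1/\beta^3\big),\qquad \beta=\min\{\alpha,1\}.
\]
For fixed $\alpha$ this is $\tilde O(sk+z)$.
\end{theorem}

Outside the range of Theorem~\ref{thm:few} we have $u=O(z+1/\beta)$. We can then afford nets that are fine enough for Theorem~\ref{thm:central}. Taking the finest nets that fit the budget spares us from estimating $\OPT$.

\begin{Frame}{Algorithm 3: Distributed $k$-median with many outliers}
\begin{enumerate}
\item For $w=1,2,4,\dots$, put $L=w/(20u)$ and $\delta=\gamma^2L$. Each machine picks a \emph{net}, a maximal set of its points with pairwise distances above $\delta/2$, and reports its size. Stop as soon as the total size is at most $K=sk+z+80u/\gamma^2$.
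\item Each machine maps each of its points $v$ to a net point $\bar v$ within distance $\delta/2$. It sends its net points, with the number of points mapped to each.
\item If $w=1$ and some $k$ locations hold at least $m$ points, the coordinator takes a clustering of cost zero. Otherwise it runs Algorithm~1 with $L$ and $d'(v,v')=d(\bar v,\bar v')$.
\item For each net point, the coordinator returns its cluster index and how many of the points mapped to it are kept.
\end{enumerate}
\end{Frame}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size assumption gives $t\ge2\epsilon m$. If $\epsilon m>1$ and $z\le g$, then $h\le2\epsilon m$, so $t\ge44\epsilon m/\alpha\ge22g$ and Theorem~\ref{thm:few} applies. Otherwise $h=1$ or $g<z$. Then $u\le2z+\lceil1/\alpha\rceil$, and we run Algorithm~3.

A machine's net has at most one point within $\delta/4$ of each optimal center. Every other net point is an outlier, or an inlier paying more than $\delta/4$. So the nets have at most $sk+z+4\,\OPT/\delta$ points in total, which is at most $K$ once $w\ge\OPT$. Step 1 therefore stops with $w=1$ or $w<2\,\OPT$.

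If $w=1$, then $\delta<1$ and the coordinator knows every location exactly. So step 3 finds an optimal clustering whenever $\OPT=0$. If $\OPT\ge1$, then $1/(20u)\le L\le\OPT/(10u)$ and $|d'-d|\le\delta$, so the output is $\epsilon$-close by Theorem~\ref{thm:central}. Points with the same net point are interchangeable under $d'$. The weighted nets thus suffice to run Algorithm~1, and the messages of step 4 describe its output.

Step 1 uses $\tilde O(s)$ bits. Steps 2 and 4 use $\tilde O(K)=\tilde O(sk+z/\beta^2+1/\beta^3)$ bits.
\end{proof}

\section{A Communication Lower Bound for Small \texorpdfstring{$\alpha$}{alpha}}\label{sec:lower}

The notation $\tilde O(sk+z)$ in \cite{ABBWW} does not display $\alpha$. We show that it has to hide a polynomial dependence on $1/\alpha$. We use the following theorem of Jayram, Kumar and Sivakumar \cite{JKS}; see also \cite[Theorem 1]{CM}. If two players hold $x,y\in\{0,1\}^{k\times k}$, then computing
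\[
\mathrm{Tribes}(x,y)=\bigwedge_{j=1}^k\bigvee_{i=1}^k(x_{ji}\wedge y_{ji})
\]
with error at most $1/3$ requires $\Omega(k^2)$ bits.

\begin{proposition}
Let $k\ge2$, $s=2$, $z=2k$, $\alpha=1/(13k^4)$ and $\epsilon=\alpha/(46k)$. There is a family of $(1+\alpha,\epsilon)$-approximation stable instances, with all optimal clusters of size $m/k\ge2(1+22/\alpha)\epsilon m$, on which computing a $\frac1{4k}$-close clustering with probability $2/3$ requires $\Omega(k^2)$ bits.
\end{proposition}

Here $sk+z=4k$ and $\frac1{4k}\gg\epsilon$. These instances have $\epsilon m<1$, which the theorem of \cite{ABBWW} permits.

\begin{proof}
The metric has groups $j=0,\dots,k$. Group $j$ consists of locations $\mathsf a_{j,i,b}$ and $\mathsf b_{j,i,b}$ for $1\le i\le k$ and $b\in\{0,1\}$. Let $M=2kz$. Distinct locations in group $j$ are at distance $M+j$, except that $d(\mathsf a_{j,i,1},\mathsf b_{j,i,1})=M+j-kz$. Locations in different groups are at distance $13k^4$. Set $x_{0i}=y_{0i}=0$. The first machine holds the points $\mathsf a_{j,i,x_{ji}}$ and the second holds the points $\mathsf b_{j,i,y_{ji}}$. So each group has $z$ points, and $m=kz$.

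Serving group $j$ from its best center costs $(z-1)(M+j)$, less $kz$ if row $j$ of $x$ and row $j$ of $y$ share a $1$. Hence there is a unique most expensive group, and it is group $0$ exactly when $\mathrm{Tribes}(x,y)=1$.

We have $\OPT\le12k^4$. A clustering of cost below $\OPT+1$ therefore serves no point from another group, so its clusters are $k$ whole groups. As costs are integers, it discards the most expensive group. Since $\alpha\,\OPT<1$, the instance is stable. Also $2(1+22/\alpha)\epsilon m\le46\epsilon m/\alpha=z=m/k$.

A $\frac1{4k}$-close clustering discards fewer than $k/2$ inliers and keeps fewer than $k/2$ outliers. So the first machine learns $\mathrm{Tribes}(x,y)$ by checking whether most of its $k$ points in group $0$ are discarded.
\end{proof}

\end{document}
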